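\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\VV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
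\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}

\begin{document}
\title[Silting complexes and graded QPs]{Silting complexes and graded quivers with potential in arbitrary global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mizuno described the endomorphism algebra of an APR tilting module by one mutation of a graded quiver with potential (QP), provided that the simple projective module has injective dimension at most 2. We extend this to arbitrary sequences of graded mutations, over any finite dimensional algebra, at vertices whose simple modules have projective and injective dimension at most 2. Whenever the last QP has a cut, its truncated Jacobian algebra is the endomorphism algebra of a silting complex, and we determine when this complex is tilting. For tilting modules we give a necessary and sufficient condition for the formula to hold. As an application, we remove $\tau_2$-finiteness and the bound on the global dimension from a derived equivalence theorem of Amiot and Oppermann.
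\end{abstract}
\maketitle

\section{Introduction}
A tilting complex produces a derived equivalent algebra, and one would like to read off that algebra from the original quiver with relations. For an APR tilting module over a path algebra, it suffices to reverse the arrows at a source \cite{APR}. In the presence of relations, Mizuno replaced this reflection by mutation of quivers with potential (QPs) \cite{DWZ}. He used Keller's QP $(Q_\Lambda,W_\Lambda)$ of an algebra $\Lambda$ \cite{K}, graded by the set $C_\Lambda$ of arrows which come from relations.

\begin{theorem}\label{mizuno}\cite[Theorem 3.1]{M}
Let $T$ be the APR tilting module of a finite dimensional algebra $\Lambda$ at a source $k$. If $\id P_k\leq2$, then $\End_\Lambda(T)$ is isomorphic to the truncated Jacobian algebra $\PP(\mu_k^L(Q_\Lambda,W_\Lambda,C_\Lambda))$.
\end{theorem}

The hypothesis concerns only the vertex $k$, but the theorem treats only one mutation at a source. Results for longer sequences assume global dimension at most 2. In that case Mizuno iterates mutations at sources and sinks \cite[Section 4]{M}. Amiot and Oppermann allow arbitrary sequences, and prove a derived equivalence when the algebras at both ends have global dimension at most 2 and are $\tau_2$-finite \cite[Theorem 1.4]{AO}. Mutations preserving a bound on the global dimension are also studied in \cite{L,HaI,T}. For general algebras, Oppermann \cite{Op} and Fosse \cite{F} give rules for one mutation at a vertex without loops. These rules use syzygies among the relations, so they do not say when mutation of the QP alone gives the right answer.

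In this paper we treat arbitrary sequences under a hypothesis on the mutated vertices only.

\begin{theorem}[Theorem \ref{main}]\label{intro main}
Let $\Lambda$ be a finite dimensional algebra and $X$ a set of vertices such that $\pd S_k\leq2$ and $\id S_k\leq2$ for all $k\in X$. Let $\mu$ be a finite sequence of graded mutations at vertices of $X$ such that $\mu(Q_\Lambda,W_\Lambda,C_\Lambda)$ is a QP with a cut. Then there is a silting complex $T_\mu$ of $\Lambda$ with
$$\End_\Lambda(T_\mu)\cong\PP(\mu(Q_\Lambda,W_\Lambda,C_\Lambda)).$$
It is a tilting complex if and only if the new cut is algebraic at every vertex of $X$.
\end{theorem}

The final cut is needed for the right-hand side to be defined. The intermediate QPs may have arbitrary gradings, loops and 2-cycles. The Jacobian algebra may be infinite dimensional, and $\gl\Lambda$ may be infinite. One left mutation at a source gives Theorem \ref{mizuno}, and the theorem of Amiot and Oppermann is a special case of Corollary \ref{derived}.

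We then ask what happens at the other vertices. If all intermediate QPs have cuts, or if the quiver of $\Lambda$ is acyclic, then left and right mutations at arbitrary vertices still give a complex $T_\mu$ and a homomorphism $\phi_\mu:\PP(\mu(Q_\Lambda,W_\Lambda,C_\Lambda))\to\End_\Lambda(T_\mu)$.

\begin{theorem}[Theorem \ref{sharp}]
In this situation, suppose that $T=T_\mu$ is a tilting module of any finite projective dimension. Then $\phi_\mu$ is bijective if and only if $\id S_i\leq2$ for every $i$ with $P_i\notin\add T$. If $\pd T\leq1$, then $\phi_\mu$ is always surjective and
$$\dim\Ker\phi_\mu=\sum_i\dim\Ext^1_\Lambda(T,P_i)\cdot\dim\Hom_\Lambda(T,\Omega^{-3}S_i).$$
\end{theorem}

In particular, the converse of Theorem \ref{mizuno} holds. For tilting complexes we also obtain an exact criterion, although it is not a condition on individual vertices. We do not claim that every derived equivalence comes from graded mutations.

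The proof builds on two known ideas. One is the derived equivalence of Ginzburg dg algebras due to Keller and Yang \cite{KY}. The other is to recover a derived category as a quotient of the graded perfect derived category of a Calabi--Yau completion \cite{IQ,FKQ}, using truncations as in \cite{Or}. These are the natural tools when $\gl\Lambda\leq2$. In general, the weight zero part of the Ginzburg dg algebra is not quasi-isomorphic to $\Lambda$ and may have infinite dimensional cohomology. The new steps are a version of the quotient construction relative to $X$ (Propositions \ref{window} and \ref{equiv}) and the descent from this dg algebra to $\Lambda$.

\subsection*{Notation and convention}
Let $K$ be a field. Finite dimensional algebras are given by quivers with relations over $K$. An arrow or path $a$ goes from $s(a)$ to $e(a)$. Paths and morphisms are composed from left to right, and modules are left modules unless stated otherwise. We write $P_i=\Lambda e_i$, and $S_i$ and $S_i^o$ for the simple left and right modules at $i$. Minimal syzygies and cosyzygies are denoted by $\Omega$ and $\Omega^{-1}$. For a dg algebra $A$, we write $\per A$ for its perfect derived category. The notation $Y\in D^{\leq n}$ means that $H^iY=0$ for $i>n$. Morphisms of complexes are taken in the derived category.

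\section{Background}
\subsection{Graded quivers with potential}
We follow \cite{DWZ,AO,M}. The grading of a QP is called the \emph{weight}, and the word \emph{degree} is kept for cohomological degrees.

$\bullet$ A \emph{graded QP} $(Q,W,w)$ consists of a finite quiver $Q$, a map $w:Q_1\to\mathbb Z$, and a possibly infinite linear combination $W$ of cycles of length at least 2 and weight 1, taken up to cyclic equivalence. It is \emph{reduced} if these cycles have length at least 3. It is \emph{trivial} if $W=\sum_lx_ly_l$, where the $x_l,y_l$ are distinct and exhaust $Q_1$. A \emph{graded right-equivalence} is an isomorphism of complete path algebras which fixes the vertices and preserves weights and potentials.

$\bullet$ Let $(Q,W,w)$ be reduced and let $k$ be a vertex without loops. Let $a$ run over the arrows starting at $k$, and $b$ over those ending at $k$. The QP $\widetilde\mu_k^L(Q,W,w)$ is obtained by replacing them by reversed arrows $a^*,b^*$ and adding arrows $[ba]:s(b)\to e(a)$. Its potential is $[W]+\sum_{a,b}[ba]a^*b^*$, where $[W]$ results from writing $[ba]$ for each passage $ba$ through $k$. The new weights are
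$$w([ba])=w(b)+w(a),\qquad w(a^*)=-w(a),\qquad w(b^*)=1-w(b).$$
For $\widetilde\mu_k^R$ one takes $w(a^*)=1-w(a)$ and $w(b^*)=-w(b)$ instead.

$\bullet$ A \emph{left mutation} $\mu_k^L(Q,W,w)$ is a reduced graded QP whose direct sum with a trivial one is graded right-equivalent to $\widetilde\mu_k^L(Q,W,w)$. It is provided by the splitting theorem (\cite[Theorem 4.6]{DWZ}, \cite[Section 6]{AO}, \cite[Lemma 3.3]{M}). A \emph{right mutation} $\mu_k^R$ is defined in the same way.

$\bullet$ A \emph{shift} at an arbitrary vertex $k$ adds $\delta=\pm1$ to the weights of the arrows leaving $k$, subtracts $\delta$ from those of the arrows entering $k$, and does not change loops. A \emph{graded mutation} at $k$ means a left mutation, a right mutation or a shift at $k$, possibly followed by a graded right-equivalence.

\subsection{Truncated Jacobian algebras}\label{trunc}
If all arrows have weight 0 or 1, then the set $C$ of arrows of weight 1 is a \emph{cut}, and we write $(Q,W,C)$ for the graded QP. Its \emph{truncated Jacobian algebra} \cite{HI} is
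$$\PP(Q,W,C)=\widehat{KQ_C}/\overline{\langle\partial_cW\mid c\in C\rangle},$$
where $Q_C$ is $Q$ with the arrows of $C$ removed. A sequence of graded mutations \emph{passes through cuts} if it contains no shifts and every QP along it has all weights in $\{0,1\}$.

Write $\partial_cW=\sum_bu_{cb}b$, where $b$ runs over the arrows of $Q_C$. Over $\PP(Q,W,C)$ there is an exact sequence \cite[Section 3]{BIRS}
\begin{equation}\label{res}
\bigoplus_{c\in C,\ s(c)=i}P_{e(c)}\xrightarrow{(u_{cb})}\bigoplus_{b\notin C,\ e(b)=i}P_{s(b)}\xrightarrow{(b)}P_i\longrightarrow S_i\longrightarrow0.
\end{equation}

\begin{defi}
The cut $C$ is \emph{algebraic at $i$} if the first map of \eqref{res} and its counterpart for right modules are both injective.
\end{defi}

Let $\Lambda=\widehat{KQ}/\overline{\langle R\rangle}$ be finite dimensional, where $R$ is a minimal set of relations involving only paths of length at least 2. The quiver $Q_\Lambda$ is obtained from $Q$ by adding the arrows $C_\Lambda=\{\rho_r:e(r)\to s(r)\mid r\in R\}$, and $W_\Lambda=\sum_r\rho_rr$. This is a reduced QP with a cut, and $\PP(Q_\Lambda,W_\Lambda,C_\Lambda)=\Lambda$. Since $R$ is minimal, \eqref{res} is the beginning of a minimal projective resolution. Hence
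\begin{equation}\label{local}
C_\Lambda\text{ is algebraic at }i\iff\pd S_i\leq2\text{ and }\id S_i\leq2.
\end{equation}

\subsection{Silting complexes}
An object $U\in\per A$ is \emph{silting} if $\thick U=\per A$ and $\Hom(U,U[n])=0$ for $n>0$. It is \emph{tilting} if this vanishing also holds for $n<0$. A \emph{tilting module} is a module which is a tilting complex. For silting $U$, put
$$\langle U\rangle=\{Y\in\per A\mid\Hom(U,Y[n])=0\text{ for all }n>0\}.$$
This is the smallest subcategory which contains $U$ and is closed under $[1]$, extensions and direct summands \cite[Proposition 2.23]{AI}.

The \emph{left silting mutation} $\nu_k^L(U)$ replaces an indecomposable summand $U_k$ by the cone of its minimal left $\add(U/U_k)$-approximation \cite{AI}. The right mutation $\nu_k^R$ is dual. The APR and BB tilting modules at $k$, when they exist, are isomorphic to $\nu_k^L(\Lambda)$ \cite[Section 2]{L}.

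\section{Main theorem}
\subsection{Main result}
By \eqref{local}, the following statement contains Theorem \ref{intro main}.

\begin{theorem}\label{main}
Let $(Q,W,C)$ be a reduced QP with a cut such that $\Lambda=\PP(Q,W,C)$ is finite dimensional. Let $X$ be a set of vertices at which $C$ is algebraic. Let $\mu$ be a finite sequence of graded mutations at vertices of $X$ which ends in a QP with a cut $(Q',W',C')$. Then there is a silting complex $T_\mu=\bigoplus_{i\in Q_0}T_i$ of $\Lambda$, with $T_i\cong P_i$ for $i\notin X$, such that the following hold.
\begin{itemize}
\item[(1)] $\End_\Lambda(T_\mu)\cong\PP(Q',W',C')$.
\item[(2)] $T_\mu$ is tilting if and only if $C'$ is algebraic at every vertex of $X$.
\item[(3)] If $\mu$ passes through cuts, then $T_\mu$ is obtained from $\Lambda$ by the corresponding sequence of left and right silting mutations.
\end{itemize}
\end{theorem}

\subsection{Examples}
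\begin{exam}
Let $\Lambda$ have the arrows
$$1\xrightarrow{a_1}2\xrightarrow{a_2}3\xrightarrow{a_3}1,\qquad3\xrightarrow{b}4\xrightarrow{c}5,\qquad4\xrightarrow{f}4,\qquad5\xrightarrow{g}5$$
and the relations $a_1a_2,\ bc,\ f^2,\ g^2$. It has no source and no sink, and $\gl\Lambda=\infty$. The only overlaps of relations are $f^3$ and $g^3$, so we may take $X=\{1,2,3\}$. Apply the shifts with $\delta=1$ at these three vertices. In any order, both intermediate QPs have an arrow of weight $-1$. The last QP has a cut, in which $b$ has replaced $\rho=\rho_{bc}:5\to3$. Its truncated Jacobian algebra has the arrows $a_1,a_2,a_3,c,\rho,f,g$ and the relations $a_1a_2,\ c\rho,\ f^2,\ g^2$. Again the only overlaps are $f^3$ and $g^3$. Thus $T_\mu$ is tilting and the two algebras are derived equivalent.
\end{exam}

\begin{exam}
The assumption on $X$ cannot be omitted. Let $\Lambda$ be given by $1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{c}4$ with relations $ab$ and $bc$, so that $\id S_1=3$. Both $\End_\Lambda(\nu_1^L(\Lambda))$ and $\PP(\mu_1^L(Q_\Lambda,W_\Lambda,C_\Lambda))$ have the quiver $2\xrightarrow{a^*}1\xrightarrow{\rho^*}3\xrightarrow{c}4$. The first has the relation $\rho^*c$, and the second has the relation $a^*\rho^*c$. Their derived types are $\mathbb A_4$ and $\mathbb D_4$.
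\end{exam}

\subsection{Proof of main theorem}
We first fix notation for the Ginzburg dg algebra $\Pi$ of a graded QP $(Q,W,w)$. Its quiver consists of
\begin{itemize}
\item the arrows $c\in Q_1$, of degree 0 and weight $w(c)$;
\item arrows $\overline c:e(c)\to s(c)$, of degree $-1$ and weight $1-w(c)$;
\item a loop $t_i$ at each vertex $i$, of degree $-2$ and weight 1.
\end{itemize}
We put $\Pi=\bigoplus_{n,p}\Pi^n_p$, where $\Pi_p^n$ consists of the possibly infinite linear combinations of paths of degree $n$ and weight $p$. The differential is the continuous derivation with
$$dc=0,\qquad d\overline c=\partial_cW,\qquad dt_i=\sum_{s(c)=i}c\overline c-\sum_{e(c)=i}\overline cc.$$
It preserves weights. We work in the derived category of dg $\Pi$-modules $M=\bigoplus_pM_p$ graded by weight, with $M(q)_p=M_{p+q}$, and put $\DD=\thick\{\Pi(p)\mid p\in\mathbb Z\}$. Right $\Pi$-modules are left modules for the opposite QP (change the sign of each $t_i$). The functor $M^\vee=\bigoplus_p\RHom(M,\Pi(p))$ is a duality from $\DD$ to its counterpart for right modules.

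Let $\m$ be the ideal of elements without constant term, and $S_i=\Pi e_i/\m e_i$. We have $\m e_i=\bigoplus_\gamma\Pi\gamma$, where $\gamma$ runs over the arrows of $\Pi$ ending at $i$. Filtering by the degree of $\gamma$ shows that
$$\mathbf pS_i=\Cone(\m e_i\to\Pi e_i)$$
is a semifree resolution of $S_i$ of finite rank. For $X\subset Q_0$ we put $\Sc_X=\thick\{S_i(p)\mid i\in X,\ p\in\mathbb Z\}\subset\DD$, and $\Sc=\Sc_{Q_0}$.

We need the following part of the Calabi--Yau property of $\Pi$ (cf.\ \cite{K,KY}).

\begin{lemm}\label{dual}
We have $S_i^\vee\cong S_i^o(1)[-3]$. In particular, $\Hom(S_i(p),\Pi e_j[n])=0$ unless $i=j$ and $p=1$.
\end{lemm}

\begin{proof}
The right module $(\mathbf pS_i)^\vee$ is free on the duals $e_i^\vee,c^\vee,\overline c^\vee,t_i^\vee$ of the generators of $\mathbf pS_i$, and $t_i^\vee\Pi\cong e_i\Pi(1)[-3]$ is a dg submodule. The component of the differential with values in $t_i^\vee\Pi$ sends the other generators to $\pm t_i^\vee t_i$, $\pm t_i^\vee\overline c$ and $\pm t_i^\vee c$. Every arrow starting at $i$ occurs here exactly once. So this component maps the sum of the other summands bijectively onto $t_i^\vee\m$. Therefore the projection onto $t_i^\vee\Pi/t_i^\vee\m$ has acyclic kernel.
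\end{proof}

The next proposition is a graded form of the theorem of Keller and Yang \cite{KY}; see also \cite{AO,K,Op}. We include a proof, based on their bimodule, because we need completions, loops and 2-cycles at the same time. Primes refer to $(Q',W',w')$.

\begin{prop}\label{KY}
Let $(Q',W',w')$ be a graded mutation at $k$ of a reduced graded QP $(Q,W,w)$. There is a triangle equivalence $\Psi:\DD'\to\DD$, commuting with $(1)$, such that $\Psi(\Pi'e_j)\cong\Pi e_j$ for $j\neq k$ and $\Psi(\Sc'_X)=\Sc_X$ whenever $k\in X$. For a left mutation, $\Psi(\Pi'e_k)$ is isomorphic to
$$L=\Cone\Big(\Pi e_k\xrightarrow{(a)}\bigoplus_{a\in Q_1,\ s(a)=k}\Pi e_{e(a)}(w(a))\Big),$$
and the dual statement holds for a right mutation.
\end{prop}

\begin{proof}
\emph{Step 1.} We reduce to the case $(Q',W',w')=\widetilde\mu_k^L(Q,W,w)$.

Given a graded right-equivalence, identify the two complete path algebras and expand each $c\in Q_1$ in the arrows $c'\in Q_1'$. Send $t_i$ to $t_i$ and $\overline{c'}$ to $\sum v\overline cu$, where the sum is over all $c$ and all occurrences $uc'v$ of $c'$ in the expansion of $c$. This commutes with $d$, by the chain rule on $\overline{c'}$ and by a telescoping sum on $t_i$. It preserves weights and has invertible linear part, so it is an isomorphism $\Pi'\to\Pi$.

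For a trivial summand $\sum x_ly_l$, replace $t_i$ by $t_i-e_i\sum_l(\overline x_l\overline y_l+\overline y_l\overline x_l)e_i$. Then the summand freely adjoins a contractible complex of arrows, with $d\overline x_l=y_l$ and $d\overline y_l=x_l$. Contracting the first new arrow of each path shows that the cohomology does not change.

Thus both operations give equivalences which preserve the modules $\Pi e_i$ and $S_i$. A shift amounts to replacing $\Pi e_k$ by $\Pi e_k(\pm1)$. Finally, a right mutation is a left mutation of the opposite QP, so that case follows by applying $(-)^\vee$ and Lemma \ref{dual}.

\emph{Step 2.} We construct a homomorphism $F:\Pi'\to B$, where $B$ is the dg algebra of endomorphisms, of all weights, of $V=L\oplus\bigoplus_{j\neq k}\Pi e_j$.

Let $a$, $b$ and $c$ denote arrows of $Q$ which start at $k$, end at $k$ and avoid $k$, respectively. Let $W_{ba}$ be $\partial_{[ba]}[W]$ with the brackets removed. Then
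$$\partial_aW=\sum_bW_{ba}b,\qquad\partial_bW=\sum_aaW_{ba},$$
and $W_{ba}\in\m$ since $W$ is reduced. The module $L$ has generators $\iota=e_k\iota$ of degree $-1$ and $\iota_a=e_{e(a)}\iota_a$ of degree 0. Let $\pi:L\to\Pi e_k$ and $\pi_a:L\to\Pi e_{e(a)}$ be the coordinate maps. In $B$ we have
$$d\iota=\sum_aa\iota_a,\qquad d\pi_a=\pi a,\qquad d\iota_a=0,\qquad d\pi=0.$$
Put
$$\beta_b=\pi\overline b+\sum_a\pi_aW_{ba},\qquad\eta=\pi t_k+\sum_a\pi_a\overline a.$$
Since $\pi$ has degree 1, we get $d\beta_b=0$ and $d\eta=\sum_b\beta_bb$. Let $F$ send $e_k$ to $1_L$, fix $c$, $\overline c$, $e_j$ and $t_j$ for $j\neq k$, and send
\begin{gather*}
[ba]\mapsto ba,\qquad a^*\mapsto\iota_a,\qquad b^*\mapsto-\beta_b,\\
\overline{[ba]}\mapsto0,\qquad\overline{a^*}\mapsto-\eta a,\qquad\overline{b^*}\mapsto b\iota,\qquad t_k\mapsto-\eta\iota.
\end{gather*}
This preserves degrees and weights. The images of all arrows other than the $a^*$ are matrices with entries in $\m$, and no two of the $a^*$ are composable. Hence a path of length $2r$ is sent to a matrix with entries in $\m^r$, and $F$ extends continuously to $\Pi'$. It commutes with $d$, because $F(d\overline c)=\partial_cW$ and
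\begin{align*}
F(d\overline{[ba]})&=W_{ba}-\iota_a\beta_b=0,&F(d\overline{a^*})&=-\textstyle\sum_b\beta_bba=-d(\eta a),\\
F(d\overline{b^*})&=\textstyle\sum_aba\iota_a=d(b\iota),&F(dt_k)&=-(d\eta)\iota+\eta\,d\iota=-d(\eta\iota).
\end{align*}
For $j\neq k$, the equality $F(dt_j)=dt_j$ follows from $F(a^*\overline{a^*})=-\overline aa$ and $F(\overline{b^*}b^*)=-b\overline b$.

\emph{Step 3.} We compute $Y_j=V\otimes_{\Pi'}\mathbf pS'_j$. It is the cone of the map
$$M_j=\bigoplus_{e(\gamma)=j}Ve_{s(\gamma)}\otimes\gamma\longrightarrow Ve_j,\qquad v\otimes\gamma\mapsto vF(\gamma).$$
If $s(\gamma)\neq k$, we abbreviate $e_{s(\gamma)}\otimes\gamma$ to $\gamma$.

The $\Pi$-module $M_k$ is free on $a^*$, $\overline{b^*}$, $\iota_a\otimes t_k$ and $\iota\otimes t_k$. Their images are $\iota_a$, $b\iota$, $-\overline a\iota$ and $-t_k\iota$. So the map is injective with cokernel $K\iota$, and $Y_k\cong S_k[1]$.

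Let $j\neq k$. For $s(b)=j$, the element $d\overline{[ba]}\in M_j$ is the sum of $\iota_a\otimes b^*$ and a combination of generators of the form $c$ or $[b'a']$. Hence the elements $\overline{[ba]}$ and $d\overline{[ba]}$ freely generate a contractible submodule, which is sent to zero. The quotient is free on the generators
$$c,\quad\overline c,\quad t_j,\quad\iota\otimes b^*,\quad[ba],\quad\iota_{a'}\otimes\overline{a^*},\quad\iota\otimes\overline{a^*}$$
which end at $j$. Their images are
$$c,\quad\overline c,\quad t_j,\quad-\overline b,\quad ba,\quad-\overline{a'}a,\quad-t_ka.$$
Every path ending at $j$, except $e_j$ and the arrows $a:k\to j$, ends in exactly one of these words. So the quotient embeds in $\Pi e_j$, and $Y_j$ is quasi-isomorphic to the cokernel $Ke_j\oplus\bigoplus_{e(a)=j}Ka$. This is an extension of $S_j$ by weight shifts of $S_k$.

\emph{Step 4.} We show that $F$ is a quasi-isomorphism.

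The complex $B\otimes_{\Pi'}\mathbf pS'_j$ consists of the homomorphisms $V\to Y_j$ of all weights. By Step 3 and the formula $d\pi_a=\pi a$, its cohomology is one-dimensional and spanned by the class of $F(e_j)$. Thus the right $\Pi'$-module $N=\Cone F$ has the property that $N\otimes_{\Pi'}\m'e_j\to Ne_j$ is a quasi-isomorphism for all $j$.

Suppose that $N$ is not acyclic. It is bounded above, so there is a largest $n$ with $H^nN\neq0$. Filtering $\m'e_j$ by the degree of the last arrow gives $H^nN=\sum_{\gamma\in Q_1'}(H^nN)\gamma$. By iteration, each cocycle in $N_p^n$ is cohomologous to a sum of right multiples by paths of length $2r$, for every $r$. It is therefore a limit of coboundaries in the path length topology. The spaces $N^{n-1}_p$ and $N_p^n$ are linearly compact and $d$ is continuous, so the coboundaries form a closed subspace. Hence $H^nN=0$, a contradiction.

Since the modules $V(p)$ generate $\DD$, the functor $\Psi=V\Lt_{\Pi'}-$ is an equivalence. Step 3 gives the assertion on $\Sc_X$.
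\end{proof}

Now let $(Q,W,C)$ be a QP with a cut. All arrows of $\Pi$ have weight 0 or 1. We put $A=\Pi_0$. Its arrows are those of $Q_C$ and the $\overline c$ with $c\in C$, and $H^0A=\PP(Q,W,C)$. For $Y\in\per A$ we write $Y^\vee=\RHom_A(Y,A)$. Put
$$\DD_{[p,q]}=\thick\{\Pi(-n)\mid p\leq n\leq q\}.$$
Then $\Pi\Lt_A-$ is an equivalence $\per A\to\DD_{[0,0]}$. We denote by
$$G:\per A\longrightarrow\DD/\Sc$$
its composite with the Verdier quotient functor.

For $X\subset Q_0$, put $\ep=\sum_{i\notin X}e_i$. We consider the following condition.
\begin{itemize}
\item[$(\mathrm F_X)$] Every perfect left or right dg $A$-module whose cohomology is annihilated by $\ep$ has finite dimensional total cohomology.
\end{itemize}
Such a module then belongs to the thick subcategory generated by the simple modules at vertices of $X$. We also define a thick subcategory $\VV_X$ of $\DD$. It consists of the objects $M$ with
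$$\Hom(\Pi\ep,M(p)[n])=0=\Hom(M,\Pi\ep(p)[n])\quad\text{for all }p<0\text{ and }n\in\mathbb Z.$$
It contains $\DD_{[0,0]}$, and it contains $\Sc_X$ by Lemma \ref{dual}. Its definition involves only $\Pi\ep$, which is not changed by mutations in $X$.

\begin{prop}\label{window}
\begin{itemize}
\item[(1)] The functor $G$ is fully faithful.
\item[(2)] If $(\mathrm F_X)$ holds, then the essential image of $G$ contains every object of $\VV_X$.
\end{itemize}
\end{prop}

\begin{proof}
Since $\Pi$ has no negative weights, the part $M_{\geq p}$ of a dg module $M$ in weights at least $p$ is a dg submodule, and $M\mapsto M_{\geq p}$ is a triangle functor.

(1) Let $M,M'\in\DD_{[0,0]}$ and $N\in\Sc$. Every morphism $M\to N$ factors through $N_{\geq0}$, because $N/N_{\geq0}$ vanishes in weight 0. Moreover $N_{\geq0}\in\thick\{S_i(p)\mid i\in Q_0,\ p\leq0\}$, so Lemma \ref{dual} gives $\Hom(N_{\geq0},M'[n])=0$ for all $n$. Thus a morphism $M\to M'$ which factors through $\Sc$ is zero, and $G$ is faithful.

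Represent a morphism in $\DD/\Sc$ by $M\xrightarrow{f}Z\xleftarrow{s}M'$, with a triangle $M'\xrightarrow{s}Z\xrightarrow{g}N\to M'[1]$ and $N\in\Sc$. The inclusion $N_{\geq0}\to N$ lifts to $Z$. Hence there is $f_0:M\to Z$ which factors through $N_{\geq0}$ and satisfies $f_0g=fg$. Then $f-f_0=hs$ for some $h:M\to M'$, and $h$ represents the given morphism.

(2) For $M\in\DD_{[p,q]}$, the following facts can be checked on the generators. The module $M$ is acyclic in weights less than $p$, we have $M_p\in\per A$, and the cone of $\Pi(-p)\Lt_AM_p\to M$ lies in $\DD_{[p+1,q]}$.

Let $M\in\VV_X\cap\DD_{[p,q]}$ with $p<0\leq q$. Then $\ep M_p$ is acyclic. By $(\mathrm F_X)$,
$$M/M_{\geq p+1}\in\thick\{S_i(-p)\mid i\in X\}\subset\Sc_X\cap\DD_{[p,p+1]},$$
where the inclusion follows from the resolutions $\mathbf pS_i$. So $M_{\geq p+1}$ lies in $\VV_X\cap\DD_{[p,q]}$ and is isomorphic to $M$ in $\DD/\Sc$. It vanishes in weight $p$, and hence lies in $\DD_{[p+1,q]}$.

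Repeating this, we may assume $M\in\VV_X\cap\DD_{[0,q]}$. The duality $(-)^\vee$ takes $\VV_X$, $\Sc$ and $\DD_{[0,q]}$ to the right module versions of $\VV_X$, $\Sc$ and $\DD_{[-q,0]}$. Apply the same procedure to $M^\vee$ and dualize back. This gives an object of $\DD_{[0,0]}$ which is isomorphic to $M$ in $\DD/\Sc$.
\end{proof}

\begin{prop}\label{equiv}
Let $\mu$ be a sequence of graded mutations at vertices of $X$ from a reduced QP with a cut $(Q,W,C)$ to a QP with a cut $(Q',W',C')$. Let $\Psi$ be the composite of the equivalences of Proposition \ref{KY}. Assume that $A$ satisfies $(\mathrm F_X)$ or that $\mu$ passes through cuts. Then there is a triangle equivalence
$$\Phi:\per A'\longrightarrow\per A$$
with $G\circ\Phi\cong\Psi\circ G'$, and $\Phi(A'e_i)\cong Ae_i$ for $i\notin X$. If $\mu$ passes through cuts, then $\Phi(A')$ is the corresponding iterated silting mutation of $A$.
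\end{prop}

\begin{proof}
We use $\Psi$ to identify $\DD'$, $\Sc'$ and $\VV'_X$ with $\DD$, $\Sc$ and $\VV_X$.

Assume $(\mathrm F_X)$. Since $\DD'_{[0,0]}\subset\VV_X$, Proposition \ref{window} gives a fully faithful triangle functor $\Phi$ with $G\circ\Phi\cong G'$. As $G$ is fully faithful, $\Phi(A'e_i)\cong Ae_i$ for $i\notin X$.

We claim that $A'$ also satisfies $(\mathrm F_X)$. Let $Y\in\per A'$, and write $\Hom^*$ for the sum of the morphism spaces of all degrees. If $\Hom^*(A'\ep,Y)=0$, then $\Hom^*(A\ep,\Phi Y)=0$, so $\Hom^*(A,\Phi Y)$ is finite dimensional. Since $\Phi A'$ is perfect, $H^*Y=\Hom^*(\Phi A',\Phi Y)$ is finite dimensional. If $\Hom^*(Y,A'\ep)=0$, then $(\mathrm F_X)$ for the right module $(\Phi Y)^\vee$ shows in the same way that $H^*(Y^\vee)=\Hom^*(\Phi Y,\Phi A')$ is finite dimensional. This proves the claim. Now Proposition \ref{window}(2) for $A'$ shows that the essential image of $G'$ contains $\DD_{[0,0]}$. Hence $\Phi$ is dense.

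For a sequence passing through cuts, it suffices by induction and duality to treat one left mutation at $k$. No arrow incident with $k$ occurs in the quadratic part of the potential of $\widetilde\mu_k^L(Q,W,C)$. Hence the trivial summand has no such arrow, and the weights $-w(a)$ of the $a^*$ occur in the reduced part. So all arrows $a$ starting at $k$ have weight 0. Since $W$ is reduced and $k$ has no loops, they form a minimal left $\add(A/Ae_k)$-approximation of $Ae_k$. Thus $\Psi(\Pi')\cong\Pi\Lt_A\nu_k^L(A)$, and this object generates $\DD_{[0,0]}$.
\end{proof}

It remains to pass from $A$ to $\Lambda=H^0A$. In the situation of Proposition \ref{equiv}, $U=\Phi(A')$ is a silting object with summands $U_i=\Phi(A'e_i)$. We define
$$T=T_\mu=\Lambda\Lt_AU,\qquad\phi=\phi_\mu:\PP(Q',W',C')\cong\End_A(U)\longrightarrow\End_\Lambda(T),$$
and $T_i=\Lambda\Lt_AU_i$. Let $I$ be the kernel of $A\to\Lambda$. Then $I\in D^{\leq-1}$, and there is a triangle
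\begin{equation}\label{tri}
J\longrightarrow\RHom_A(U,U)\longrightarrow\RHom_\Lambda(T,T)\longrightarrow J[1],\quad J=U^\vee\Lt_AI\Lt_AU.
\end{equation}
Since $A$ has no positive degrees, a right module $Y\in D^{\leq m}$ and a left module $Z\in D^{\leq n}$ satisfy
\begin{equation}\label{top}
Y\Lt_AZ\in D^{\leq m+n},\qquad H^{m+n}(Y\Lt_AZ)=H^mY\otimes_\Lambda H^nZ.
\end{equation}

Consider the $\Lambda$-bimodule $E=H^{-1}A=H^{-1}I$. The weight zero part of $\mathbf pS_i$ is a semifree resolution of $S_i$ over $A$. Thus $S_i\in\per A$, and $\Lambda\Lt_AS_i$ is the complex formed by the three projective terms of \eqref{res}. The triangle $I\Lt_AS_i\to S_i\to\Lambda\Lt_AS_i\to$ and \eqref{top} give
\begin{equation}\label{syz}
I\Lt_AS_i\cong(E\otimes_\Lambda S_i)[1],\qquad E\otimes_\Lambda S_i\cong\Ker(u_{cb}).
\end{equation}
The same holds for right modules.

\begin{lemm}\label{vanish}
Assume that $\Lambda$ is finite dimensional and $C$ is algebraic at every vertex of $X$. Let $Y$ be a dg $A$-module whose cohomology is bounded above and annihilated by $\ep$. Then $I\Lt_AY=0$. The same holds for right modules, and $A$ satisfies $(\mathrm F_X)$.
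\end{lemm}

\begin{proof}
Each $H^nY$ has a finite filtration by direct sums of modules $S_i$ with $i\in X$. So $I\Lt_AH^nY=0$ by \eqref{syz}. Hence $I\Lt_AY\cong I\Lt_A\tau^{\leq n}Y\in D^{\leq n}$ for every $n$, and this object is zero. It follows that $Y\cong\Lambda\Lt_AY$, which has finite dimensional total cohomology if $Y$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{vanish}, Proposition \ref{equiv} applies. So $T$ and $\phi$ are defined, $T$ generates $\per\Lambda$, and $T_i\cong P_i$ for $i\notin X$.

(1) Since $A\ep$ is a summand of the silting object $U$, both $\ep U$ and $U^\vee\ep$ lie in $D^{\leq0}$. Lemma \ref{vanish} therefore applies to $\tau^{>0}U$ and $\tau^{>0}U^\vee$, and gives
$$J\cong\tau^{\leq0}U^\vee\Lt_AI\Lt_A\tau^{\leq0}U\in D^{\leq-1}.$$
By \eqref{tri}, $T$ is silting and $\phi$ is bijective.

(2) Put $\Gamma=\End_\Lambda(T)$ and $N_n=\Hom_\Lambda(T,T[-n])$, a $\Gamma$-bimodule. Let $i\in X$ and $\Sigma=\Lambda\Lt_A\Phi(S'_i)$. Since $\ep\Phi(S'_i)$ is acyclic, Lemma \ref{vanish} gives
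$$\Hom_\Lambda(T,\Sigma[n])=\Hom_A(U,\Phi(S_i')[n])=0\qquad(n\neq0).$$
The resolution of $S_i'$ over $A'$ yields triangles
$$T''\to T'\to Z\to T''[1],\qquad Z\to T_i\to\Sigma\to Z[1]$$
with $T',T''\in\add T$. By (1), $\Hom_\Lambda(T,-)$ sends $T''\to T'\to T_i$ to the projective terms of \eqref{res} for $(Q',W',C')$. For $n\geq1$ we have $\Hom(T,Z[-n])\cong N_ne_i$, and hence an exact sequence
$$\Hom(T,T'[-n])\to N_ne_i\to\Hom(T,T''[1-n])\xrightarrow{\theta_n}\Hom(T,T'[1-n]).$$
Here $\theta_1$ is the first map of \eqref{res}. The equivalence $Y\mapsto\Phi(Y^\vee)^\vee$ of perfect right modules gives the corresponding sequence for $e_iN_n$.

If $T$ is tilting, then $N_1=0$. So $\theta_1$ and its right counterpart are injective, and $C'$ is algebraic at $i$.

Conversely, assume that $C'$ is algebraic at all $i\in X$, and suppose that $n\geq1$ is minimal with $N_n\neq0$. Then $\theta_n$ is injective, by assumption if $n=1$ and because its source is zero if $n>1$. The map $T'\to T_i$ is radical, so $N_ne_i\subset N_n\rad\Gamma$ for all $i\in X$. Nakayama's lemma gives $N_n=N_n\ep\Gamma$. In the same way $N_n=\Gamma\ep N_n$. Thus $N_n$ is generated by
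$$\ep N_n\ep\cong\Hom_\Lambda(\Lambda\ep,\Lambda\ep[-n])=0,$$
a contradiction.

(3) Apply (1) to each initial part of $\mu$. At every step $\Lambda\Lt_A-$ is an equivalence $\add U\to\add T$, so it preserves minimal approximations between summands. The assertion now follows from Proposition \ref{equiv}.
\end{proof}

\section{Mutations at arbitrary vertices}
In this section $\Lambda$ is any finite dimensional algebra, and $\mu$ is a sequence of graded mutations at arbitrary vertices from $(Q_\Lambda,W_\Lambda,C_\Lambda)$ to a QP with a cut $(Q',W',C')$. We assume that $\mu$ passes through cuts or that the quiver of $\Lambda$ is acyclic. In the second case $A$ is finite dimensional, so $(\mathrm F_X)$ holds for the set $X$ of all vertices. In both cases Proposition \ref{equiv} applies, and $U$, $T=T_\mu$, $\phi$ and $J$ are defined.

We will see that the bimodule $E$ decides whether $\phi$ is bijective. By \eqref{syz} and the minimality of the relations,
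$$E\otimes_\Lambda S_i\cong\Omega^3S_i,\qquad S_i^o\otimes_\Lambda E\cong\Omega^3S_i^o.$$

\begin{lemm}\label{E}
The bimodule $E$ is finite dimensional and projective on each side, and $\Lambda\Lt_AI\cong E[1]$. For every finite dimensional $\Lambda$-module $M$ there is an exact sequence
$$0\to E\otimes_\Lambda M\to P''\to P'\to P\to M\to0$$
with $P,P',P''$ projective.
\end{lemm}

\begin{proof}
By induction on the length of $M$, the object $\Lambda\Lt_AM$ is a complex of projectives in degrees $-2,-1,0$, and $I\Lt_AM$ has finite dimensional cohomology concentrated in degree $-1$. By \eqref{top} this cohomology is $E\otimes_\Lambda M$. This gives the exact sequence. It also shows that $E$ is finite dimensional and $E\otimes_\Lambda-$ is exact, so $E$ is projective on the right. The same argument for right modules gives the other assertions.
\end{proof}

A complex is \emph{two-term} if it is isomorphic to a complex of projectives in degrees $-1$ and $0$. The next lemma identifies $T_\mu$ in this range; compare \cite[Appendix A]{BY}.

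\begin{lemm}\label{two}
\begin{itemize}
\item[(1)] If $T$ is two-term, then $U\in D^{\leq0}$, $U^\vee\in D^{\leq1}$, and $\phi$ is surjective.
\item[(2)] Suppose that $\mu$ passes through cuts and that the corresponding successive silting mutations of $\Lambda$ are all two-term. Then the last of them is $T_\mu$.
\end{itemize}
\end{lemm}

\begin{proof}
(1) By \eqref{top}, the top cohomologies of $U$ and $U^\vee$ agree with those of $T$ and $U^\vee\Lt_A\Lambda=\RHom_\Lambda(T,\Lambda)$. This gives the two bounds. Hence $J\in D^{\leq0}$, and $\phi$ is surjective by \eqref{tri}.

(2) We use induction on the length of $\mu$. By (1), the approximation of $U_k$ used in the next step is sent to an approximation of $T_k$. So the next $T_k$ is the direct sum of the mutated summand and an object of $\add(T/T_k)$. In particular it is two-term. By (1) again, its endomorphism ring is a quotient of a local ring. Hence it is indecomposable and equals the mutated summand.
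\end{proof}

\begin{theorem}\label{sharp}
Assume that $T=T_\mu$ is a tilting complex.
\begin{itemize}
\item[(1)] The map $\phi$ is bijective if and only if $\Hom_\Lambda(T,E\otimes_\Lambda T[n])=0$ for all $n>0$.
\item[(2)] If $T$ is a module, then $\phi$ is bijective if and only if $\id S_i\leq2$ for every $i$ with $P_i\notin\add T$.
\item[(3)] If $T$ is a module with $\pd T\leq1$, then there is an exact sequence
$$0\to\bigoplus_i\Ext^1_\Lambda(T,P_i)^{m_i}\to\PP(Q',W',C')\xrightarrow{\phi}\End_\Lambda(T)\to0,$$
where $m_i=\dim\Hom_\Lambda(T,\Omega^{-3}S_i)$. In particular, the two algebras are isomorphic if and only if the condition in (2) holds.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Since $U$ is silting and $T$ is tilting, \eqref{tri} shows that $\phi$ is bijective if and only if $J\in D^{\leq-1}$. Put $I_0=U$ and $I_{m+1}=I\Lt_AI_m$. These objects are perfect, because $\Lambda$, and hence $I$, belongs to $\per A$. We have $J=\RHom_A(U,I_1)$, and Lemma \ref{E} gives triangles
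$$I_{m+1}\to I_m\to\Lambda\Lt_AI_m\to I_{m+1}[1],\qquad\Lambda\Lt_AI_m\cong E^{\otimes m}\otimes_\Lambda T[m].$$

If $J\in D^{\leq-1}$, then $I_1[-1]\in\langle U\rangle$. Applying $\Lambda\Lt_A-$ gives $E\otimes_\Lambda T\in\langle T\rangle$, which is the stated condition.

Conversely, if $E\otimes_\Lambda T\in\langle T\rangle$, then $E\otimes_\Lambda-$ preserves $\langle T\rangle$. By adjunction, $\Hom_A(U,\Lambda\Lt_AI_m[n])=0$ for $m\geq1$ and $n\geq0$. For large $m$ we also have $\Hom_A(U,I_m[n])=0$ for all $n\geq0$, by \eqref{top}. Descending induction on $m$ gives $J\in D^{\leq-1}$.

(2) The multiplicity of $P_i$ in the projective left module $E$ is $\dim\Omega^3S_i^o$. It is nonzero exactly when $\id S_i\geq3$. If all these $P_i$ lie in $\add T$, then so does $E$. Tensoring $E$ with a projective resolution of $T$ then shows $E\otimes_\Lambda T\in\langle T\rangle$, and (1) applies.

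Conversely, let $\phi$ be bijective. By (1), $\Ext^3_\Lambda(T,E\otimes_\Lambda T)=0$. So the inclusion $E\otimes_\Lambda T\to P''$ of Lemma \ref{E} splits, and $E\otimes_\Lambda T$ is projective. A module in $\langle T\rangle$ is a quotient of a module in $\add T$, so $E\otimes_\Lambda T\in\add T$. If $\id S_i\geq3$, then
$$S_i^o\otimes_\Lambda(E\otimes_\Lambda T)\cong S_i^o\Lt_\Lambda E\Lt_\Lambda T\cong\Omega^3S_i^o\Lt_\Lambda T\neq0,$$
because $T$ generates $\per\Lambda$. Thus $P_i$ is a summand of $E\otimes_\Lambda T$ and lies in $\add T$.

(3) By Lemma \ref{two}(1), $\phi$ is surjective. Since $\Hom_\Lambda(T,T[-1])=0$, its kernel is $H^0J$. By \eqref{top},
$$H^0J\cong\Ext^1_\Lambda(T,\Lambda)\otimes_\Lambda E\otimes_\Lambda T\cong\Ext^1_\Lambda(T,E\otimes_\Lambda T).$$
The module $E\otimes_\Lambda T$ is projective by Lemma \ref{E}. The multiplicity of $P_i$ in it is $\dim(\Omega^3S_i^o\otimes_\Lambda T)=m_i$. The last assertion follows by comparing dimensions.
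\end{proof}

For a single mutation we can settle the question without assuming that $T$ is tilting. The following result contains Theorem \ref{mizuno} and its converse.

\begin{cor}\label{one}
Let $k$ be a vertex of $Q_\Lambda$ without loops. Then $\mu_k^L(Q_\Lambda,W_\Lambda,C_\Lambda)$ is a QP with a cut if and only if $\pd S_k\leq1$. In this case,
$$\End_\Lambda(\nu_k^L(\Lambda))\cong\PP(\mu_k^L(Q_\Lambda,W_\Lambda,C_\Lambda))\iff\id S_k\leq2.$$
\end{cor}

\begin{proof}
By the formulas for the weights and the proof of Proposition \ref{equiv}, the mutation has a cut exactly when no arrow of $C_\Lambda$ starts at $k$. This means that no relation ends at $k$, that is, $\pd S_k\leq1$. In this case $T=\nu_k^L(\Lambda)$ and $\phi$ is surjective, by Lemma \ref{two}. If $\id S_k\leq2$, we apply Theorem \ref{main}.

Otherwise $\Ext^3_\Lambda(S_j,S_k)\neq0$ for some $j$, and $j\neq k$ since $\pd S_k\leq1$. We have $\Hom_\Lambda(T_k,P_j[-1])=0$ and $H^1(U_k^\vee)=S_k^o$. So by \eqref{tri} and \eqref{top}, the kernel of $\phi$ contains
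$$H^0(U_k^\vee\Lt_AIe_j)\cong S_k^o\otimes_\Lambda Ee_j\cong(\Omega^3S_k^o)e_j\neq0.$$
Hence the two algebras have different dimensions.
\end{proof}

\section{Application}
We return to the theorem of Amiot and Oppermann \cite[Theorem 1.4]{AO}. It states that two $\tau_2$-finite algebras of global dimension at most 2 are derived equivalent if their graded QPs are connected by left and right mutations. Theorem \ref{main} shows that only the simple modules at the mutated vertices matter.

\begin{cor}\label{derived}
Let $\Lambda$ and $\Lambda'$ be finite dimensional algebras. Suppose that a sequence of graded mutations leads from $(Q_\Lambda,W_\Lambda,C_\Lambda)$ to $(Q_{\Lambda'},W_{\Lambda'},C_{\Lambda'})$. If the simple modules at the mutated vertices have projective and injective dimension at most 2 over both algebras, then $\Lambda$ and $\Lambda'$ are derived equivalent.
\end{cor}

\begin{proof}
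Let $X$ be the set of mutated vertices. By \eqref{local}, both cuts are algebraic at every vertex of $X$. By Theorem \ref{main}, $\Lambda'$ is the endomorphism algebra of a tilting complex of $\Lambda$. So the algebras are derived equivalent by Rickard's theorem \cite{R}.
\end{proof}

A cut $C$ is called \emph{algebraic} in \cite{HI} if $\PP(Q,W,C)$ is finite dimensional of global dimension at most 2 and the $\partial_cW$ with $c\in C$ form a minimal set of relations. For such a cut there is no restriction on the vertices.

\begin{cor}
Let $(Q,W,C)$ be a reduced QP with an algebraic cut, and let $\mu$ be any sequence of graded mutations ending in a QP with a cut $(Q',W',C')$. Then $\PP(Q',W',C')$ is finite dimensional, and it is the endomorphism algebra of the silting complex $T_\mu$ of $\PP(Q,W,C)$. This complex is tilting if and only if $C'$ is algebraic.
\end{cor}

\begin{proof}
By \eqref{local}, an algebraic cut of a reduced QP is algebraic at every vertex. So Theorem \ref{main} applies with $X=Q_0$. It remains to show that $C'$ is algebraic if it is so at every vertex. In that case the sequences \eqref{res} are minimal projective resolutions, since $W'$ is reduced. Hence the global dimension is at most 2, and $|C'|=\sum_{i,j}\dim\Ext^2(S'_i,S'_j)$ is the minimal number of relations.
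\end{proof}

\begin{thebibliography}{BIRS}
\bibitem[AI]{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated categories}, J. London Math. Soc. 85 (2012).
\bibitem[AO]{AO} C. Amiot, S. Oppermann, \emph{Cluster equivalence and graded derived equivalence}, Doc. Math. 19 (2014); arXiv:1003.4916.
\bibitem[APR]{APR} M. Auslander, M. I. Platzeck, I. Reiten, \emph{Coxeter functors without diagrams}, Trans. Amer. Math. Soc. 250 (1979).
\bibitem[BIRS]{BIRS} A. B. Buan, O. Iyama, I. Reiten, D. Smith, \emph{Mutation of cluster-tilting objects and potentials}, Amer. J. Math. 133 (2011).
\bibitem[BY]{BY} T. Br\"ustle, D. Yang, \emph{Ordered exchange graphs}, in: Advances in representation theory of algebras, Eur. Math. Soc., 2013.
\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman, A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008).
\bibitem[FKQ]{FKQ} L. Fan, B. Keller, Y. Qiu, \emph{Dg enhanced orbit categories and applications}, arXiv:2405.00093.
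\bibitem[F]{F} D. Fosse, \emph{A combinatorial procedure for tilting mutation}, arXiv:2112.08129.
\bibitem[HaI]{HaI} N. Hanihara, O. Iyama, \emph{Silting correspondences and Calabi--Yau dg algebras}, arXiv:2508.12836.
\bibitem[HI]{HI} M. Herschend, O. Iyama, \emph{Selfinjective quivers with potential and 2-representation-finite algebras}, Compos. Math. 147 (2011).
\bibitem[IQ]{IQ} A. Ikeda, Y. Qiu, \emph{$q$-Stability conditions on Calabi--Yau-$\mathbb X$ categories}, Compos. Math. 159 (2023).
\bibitem[K]{K} B. Keller, \emph{Deformed Calabi--Yau completions}, with an appendix by M. Van den Bergh, J. Reine Angew. Math. 654 (2011).
\bibitem[KY]{KY} B. Keller, D. Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. 226 (2011).
\bibitem[L]{L} S. Ladkani, \emph{Perverse equivalences, BB-tilting, mutations and applications}, arXiv:1001.4765.
\bibitem[M]{M} Y. Mizuno, \emph{APR tilting modules and graded quivers with potential}, arXiv:1112.4266.
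\bibitem[Op]{Op} S. Oppermann, \emph{Quivers for silting mutation}, Adv. Math. 307 (2017).
\bibitem[Or]{Or} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in: Algebra, arithmetic, and geometry II, Progr. Math. 270, 2009.
\bibitem[R]{R} J. Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. 39 (1989).
\bibitem[T]{T} R. Tomonaga, \emph{On silting mutations preserving global dimension}, arXiv:2510.26206.
\end{thebibliography}

\end{document}
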